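\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{Int}}

\title{Geodesible flows on even dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A flow is geodesible if its orbits are geodesics for some Riemannian
metric. Gluck asked which closed manifolds carry such a flow, and the
answer is known in odd dimensions. We show that a closed connected oriented
manifold of even dimension at least eight carries one if its Euler
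characteristic vanishes and it has an open book decomposition.
These two conditions are in fact necessary and sufficient for the
existence of a flow that covers the Hopf flow under a smooth map into a
sphere. We also treat simply connected $6$--manifolds.
It follows that a closed simply connected manifold whose dimension is not
divisible by four carries a geodesible flow if and only if its Euler
characteristic vanishes.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This article contains three theorems on Gluck's question \cite{Gl1, Gl2} of
which closed manifolds can be filled by geodesics, that is, carry a
\emph{geodesible flow} (see \S\ref{section2} for the definition).
The Euler characteristic of such a manifold must vanish.
In odd dimensions there is no further condition on an oriented manifold:
this goes back to Gluck, and proofs can be found in Hajduk--Walczak \cite{HW}
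and in Cardona \cite{Ca}, who realizes every homotopy class of non-singular
vector fields. We are concerned with even dimensions.

The first theorem (Theorem~\ref{thm1}) is about flows that cover the Hopf flow
under a smooth map into an odd dimensional sphere. We say that they are
\emph{of Hopf type}. Such flows are geodesible, and a closed manifold
carries one exactly when it has an open book decomposition whose
binding has an open book decomposition, and so on, until the binding is empty.

The second theorem (Theorem~\ref{thm2}) is our main result.
A closed connected oriented manifold of even dimension $n \geq 8$
carries a flow of Hopf type if and only if its Euler characteristic
vanishes and it has an open book decomposition. Nothing is assumed about
the binding or about the fundamental group, and by Quinn's theorem \cite{Q}
the second condition is the vanishing of a bordism invariant.
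The closest earlier result that we know is due to Cardona \cite{Ca}, who
observes that the odd dimensional construction also works for an
even dimensional open book \emph{provided that its binding already carries
a suitable flow}. This cannot simply be iterated, since one arrives at a
$4$--dimensional binding, to which Quinn's theorem does not apply
\cite{Ka}. We get around this by exchanging the $6$--dimensional binding of an
$8$--manifold for another submanifold, which bounds a handlebody.

The third theorem (Theorem~\ref{thm3}) says that a closed simply connected
$6$--manifold with vanishing Euler characteristic carries a flow of Hopf type.
As a consequence, Gluck's question has a complete answer for simply
connected manifolds whose dimension is not divisible by four: the Euler
characteristic is the only obstruction (Corollary~\ref{cor2}). In dimensions
divisible by four the same is true when the signature vanishes.

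We do not settle the question for all manifolds. The open book condition
is necessary for flows of Hopf type, but we do not know whether it is
necessary for arbitrary geodesible flows (Problem~\ref{prob3}). Nor do our
existence theorems cover dimension four, or non-simply connected
$6$--manifolds.

Here is the plan. In \S\ref{section2}, we recall what we need about
geodesible flows and open books, and state the problems.
In \S\ref{section3}, we prove the first theorem. There we observe that to
construct a flow of Hopf type it suffices to write down the map into the
sphere and to solve a linear equation locally.
In \S\ref{section4}, we prove the second theorem. Its main ingredients are
the exchange of bindings (Lemma~\ref{lem:exchange}) and a construction of
open books from round handles (Proposition~\ref{prop:seven}).
In \S\ref{section5}, we prove the third theorem by building explicit pages,
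and give some examples.

Manifolds, maps and vector fields are of class $C^\infty$, and corners are
smoothed without comment. Homology has integer coefficients unless others are
indicated. We write $\cong$ for diffeomorphisms and isomorphisms,
$\sharp$ for the connected sum, and $\natural$ for the boundary connected sum.

\section{Geodesible flows and open books}\label{section2}

A vector field $X$ on a manifold, or its flow, is \emph{geodesible} if there is
a Riemannian metric for which $X$ has unit length and the integral curves of
$X$ are geodesics. If $X$ has unit length for a metric $g$ and
$\alpha = g(X, \cdot)$, then $\iota_X d\alpha = g(\nabla_X X, \cdot)$.
Moreover, every $1$--form $\alpha$ with $\alpha(X) = 1$ is of the form
$g(X, \cdot)$ for some metric $g$. This gives the well-known criterion
\cite{Wad, Su, Gl2}: $X$ is geodesible if and only if there is a $1$--form
$\alpha$ with
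\begin{equation}\label{eq:geod}
\alpha(X) = 1, \qquad \iota_X d\alpha = 0.
\end{equation}

An \emph{open book} on a closed manifold $M$ is a map $s : M \to \C$ such that
$0$ is a regular value and $s/|s| : M \setminus s^{-1}(0) \to S^1$ is a
submersion. The submanifold $B = s^{-1}(0)$, which we allow to be empty, is the
\emph{binding}. The compact manifold $P = s^{-1}([0, \infty))$, whose boundary
is $B$, is the \emph{page}. After multiplying $s$ by a large constant, we may
identify $\{|s| \leq 2\}$ with $B \times \{w \in \C \mid |w| \leq 2\}$ so
that $s = w$. We write $\theta = \arg s$, and we denote by
$\partial_\theta$ the vector field on this product that generates the rotations
of $w$.

If $M$ is connected and $B \neq \emptyset$, then $P$ is connected, because
$s/|s|$ has degree one on a meridian of $B$. If $\dim M$ is even, then
\begin{equation}\label{eq:chi}
\chi(M) = \chi(B) = 2\chi(P),
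\end{equation}
since $M \setminus B$ fibers over the circle and $\dim P$ is odd.

Suppose that connected $n$--manifolds $M_1$ and $M_2$, $n \geq 4$, have open
books $s_1$ and $s_2$ with non-empty connected bindings $B_1$ and $B_2$. Then
$M_1 \sharp M_2$ has an open book with binding $B_1 \sharp B_2$. Indeed, take
coordinates $(x, w) \in \R^{n-2} \times \C$ centered at a point of $B_j$ with
$s_j = w$, and form the connected sum by an inversion followed by a reflection
of $\R^{n-2}$. On the neck, $s_1$ and $s_2$ differ by a positive factor, so
that they can be patched together.

We will use the following theorem. The simply connected case in dimensions
greater than six is due to Winkelnkemper \cite{Wi}. For another account of the
invariant, see \cite[\S\S29--30]{Ra}.

\begin{thm}[Quinn \cite{Q}]\label{thm:Quinn}
Let $M$ be a closed connected oriented manifold of dimension $2k \geq 6$ with
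fundamental group $\pi$. There is a homomorphism defined on the oriented bordism
group $\Omega_{2k}(B\pi)$, called the asymmetric signature, with the following
properties.
\begin{enumerate}
\item It vanishes on every class represented by a manifold with an open book.
\item If it vanishes on the class of $M$, then $M$ has an open book whose page
has a handle decomposition with all indices at most $k$.
\item If $\pi$ is trivial, then it vanishes exactly on the classes of signature
zero.
\end{enumerate}
\end{thm}

Pages as in (2) are usually called \emph{almost canonical}. The signature is
understood to be zero in dimensions not divisible by four.

We will be concerned with the next two problems.

\begin{problem}[Gluck]\label{prob1}
Which closed manifolds carry a geodesible flow?
\end{problem}

\begin{problem}\label{prob2}
Does every closed connected manifold with an open book and with vanishing Euler
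characteristic carry a geodesible flow?
\end{problem}

\section{Flows of Hopf type}\label{section3}

\begin{dfn}
A vector field $X$ on a manifold $M$, or its flow, is \emph{of Hopf type} if
for some $r \geq 1$ there is a map $\Phi : M \to \C^r \setminus \{0\}$ such that
\begin{equation}\label{eq:eigen}
X\Phi = i\Phi.
\end{equation}
We then call $\Phi$ a \emph{phase map}.
\end{dfn}

Thus $\Phi/|\Phi|$ carries $X$ to the Hopf vector field of $S^{2r-1}$.
Suspension flows with return time $2\pi$ and free circle actions on closed
manifolds are examples.

Equation (\ref{eq:eigen}) is preserved by convex combinations of vector fields.
By a partition of unity, \emph{a map $\Phi : M \to \C^r \setminus \{0\}$ is
therefore a phase map as soon as \textup{(\ref{eq:eigen})} has a solution $X$
in a neighborhood of each point}. We will use this repeatedly.

\begin{thm}\label{thm1}
Let $M$ be a closed manifold.
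\begin{enumerate}
\item Every flow of Hopf type on $M$ is geodesible.
\item $M$ carries a flow of Hopf type if and only if there is a sequence
$$M = M_0 \supset M_1 \supset \cdots \supset M_l = \emptyset$$
in which each $M_{j+1}$ is the binding of an open book on $M_j$.
\end{enumerate}
In particular, if $M$ carries a flow of Hopf type, then $\chi(M) = 0$ and $M$
has an open book.
\end{thm}

The proof uses the following lemma, which is the version for phase maps of the
inductive step in the odd dimensional construction \cite{HW, Ca}.

\begin{lem}\label{lem:fill}
Let $B$ be a closed submanifold of codimension two in $M$ with a tubular
neighborhood $B \times \{|w| \leq 1\}$. Suppose that $M \setminus B$ has a phase
map $\Phi_0$ which is equal to $(w/|w|, 0, \ldots, 0)$ for $0 < |w| \leq 1$.
If $B$ has a phase map, then so does $M$.
In particular, this applies when $B$ is the binding of an open book on $M$.
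\end{lem}

\begin{proof}
Let $\Psi$ be a phase map on $B$, with $Y\Psi = i\Psi$. Let
$\beta : M \to [0, 1]$ be a function that depends only on $|w|$ in the tubular
neighborhood, vanishes near $B$, and is equal to $1$ outside of
$\{|w| \leq 1/2\}$. Then
$$\Phi = (\beta \Phi_0, \, (1 - \beta)\Psi)$$
is a well-defined map on $M$ without zeros. On $\{|w| < 1\}$, the vector field
$Y + \partial_\theta$ solves (\ref{eq:eigen}). Outside of $\{|w| \leq 1/2\}$
we have $\Phi = (\Phi_0, 0)$, so that there is a solution there as well.
For an open book $s$, we take $\Phi_0 = s/|s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm1}}]
Suppose $X\Phi = i\Phi$ with $\Phi = (\Phi_1, \ldots, \Phi_r)$, and set
$$\alpha = |\Phi|^{-2} \operatorname{Im} \sum_{j=1}^r \overline{\Phi}_j \, d\Phi_j.$$
Then $\alpha(X) = 1$. The time $t$ map of $X$ multiplies $\Phi$ by $e^{it}$,
and hence preserves $\alpha$. By Cartan's formula, $\iota_X d\alpha = 0$. Thus
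(\ref{eq:geod}) holds, and (1) follows.

The map $M \times \C^r \to \C$ given by $(x, a) \mapsto \sum a_j \Phi_j(x)$ is a
submersion, because $\Phi$ has no zeros. By the transversality theorem, we can
choose $a$ so that $0$ is a regular value of $s = \sum a_j\Phi_j$. As $Xs = is$,
we have $X(\arg s) = 1$ wherever $s \neq 0$. So $s$ is an open book.
Furthermore, $X$ is tangent to its binding, and hence $\Phi$ restricts to a phase
map on the binding. By induction on the dimension, we obtain a sequence as in
(2). The converse follows by repeated use of Lemma~\ref{lem:fill}.
\end{proof}

\section{Existence I}\label{section4}

In this section, we answer Problem~\ref{prob2} for oriented manifolds of even
dimension at least eight.

\begin{thm}\label{thm2}
Let $M$ be a closed connected oriented manifold of even dimension $n \geq 8$.
Then $M$ carries a flow of Hopf type if and only if $\chi(M) = 0$ and $M$ has an
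open book. In particular, if the Euler characteristic and the asymmetric
signature of $M$ vanish, then $M$ carries a geodesible flow.
\end{thm}

\begin{rem}
The open books in Theorem~\ref{thm1} (2) need not be related to the given one.
In dimension eight, the proof below does not produce a flow on the binding
with which it starts.
\end{rem}

We first show that, for the purpose of applying Lemma~\ref{lem:fill}, the
monodromy of an open book on the binding may be forgotten.

\begin{lem}\label{lem:exchange}
Let $B$ be the binding of an open book on a closed manifold $M$, and let $P$ be
the page of an open book on $B$. If $\partial(P \times D^2)$ has a phase map,
then so does $M$.
\end{lem}

\begin{proof}
We use the neighborhood $B \times \{|w| \leq 2\}$ and the function $\theta$ of
\S\ref{section2}. Let $t : B \to \C$ be the open book on $B$, scaled so that
$|t| \leq 1/4$. On the neighborhood, define
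$$u(b, w) = t(b) - |w|^2, \qquad Z = u^{-1}(0).$$
Note that $\partial_\theta u = 0$, and that $|u| \geq 3/4$ for $|w| \geq 1$.

We claim that $0$ is a regular value of $u$. Let $(b, w) \in Z$. If $w = 0$, then
$t(b) = 0$ and $dt$ is surjective at $b$. If $w \neq 0$, then $t(b) > 0$, so that
$d(\operatorname{Im} t) \neq 0$ at $b$, while the derivative of $u$ in the radial
direction of $w$ is real and non-zero. This proves the claim. We have
$$Z = \{(b, w) \in P \times \C \mid |w|^2 = t(b)\}.$$
The function $t|_P$ is positive on $\Int P$ and vanishes exactly to the first
order on $\partial P$. Hence
$Z \cong (P \times S^1) \cup (\partial P \times D^2) = \partial(P \times D^2)$.
Let $\Psi$ be a phase map on $Z$, with $Y\Psi = i\Psi$.

Fix $\eta > 0$ such that $t$ is a submersion on $\{|t| \leq \eta\}$. Then choose
$\delta \in (0, 1/4)$ so small that the following hold.
\begin{itemize}
\item[(a)] The set $\{|u| < 3\delta\}$ is the product of $Z$ and a disk, and $u$
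is the projection to the disk.
\item[(b)] For each $c \in [0, 4\delta^2]$, the map $t - c : B \to \C$ is a
submersion on $\{|t - c| \leq 2\delta\}$, and its argument is a submersion on
$\{t \neq c\}$.
\end{itemize}
For (b), we require $2\delta + 4\delta^2 < \eta$, and we note that on the compact
set $\{|t| \geq \eta\}$ the function $\arg(t - c)$ is $C^1$--close to $\arg t$.
By using (a), we extend $\Psi$ and $Y$ to $\{|u| < 3\delta\}$.

Take functions $\beta_0, \beta : [0, \infty) \to [0, 1]$ such that $\beta_0 = 0$
on $[0, \delta/4]$, $\beta_0 = 1$ on $[\delta/2, \infty)$, $\beta = 0$ on
$[0, \delta]$, and $\beta = 1$ on $[2\delta, \infty)$. Put
$\gamma = \beta(|w|)\beta(|u|)$ and
$$\Phi = \left( (1 - \beta_0(|u|))\Psi, \ \
(1 - \gamma)\beta_0(|u|)\frac{u}{|u|}, \ \ \gamma\frac{w}{|w|} \right).$$
For $|w| \geq 1$ this is equal to $(0, 0, e^{i\theta})$, and we extend it over $M$
by the same formula. The map $\Phi$ is smooth. It has no zeros: if the last two
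components vanish at a point, then $\gamma = 0$ and $\beta_0(|u|) = 0$ there, so
that the first component is $\Psi$.

It remains to solve (\ref{eq:eigen}) near an arbitrary point $p \in M$.
If $p$ lies outside of the neighborhood of $B$, or if $|w| > 2\delta$ and
$|u| > 2\delta$ at $p$, then $\Phi = (0, 0, e^{i\theta})$ near $p$, and any $X$
with $X\theta = 1$ will do.

Suppose $|u| < \delta$ at $p$. Then $\gamma = 0$ near $p$. We take for $X$ the sum
of $Y$ and the generator of the rotations of the disk in (a).

In the remaining cases we have $|u| \geq \delta$ at $p$, and
$$\Phi = \left(0, \ (1 - \gamma)\frac{u}{|u|}, \ \gamma\frac{w}{|w|}\right)$$
near $p$. We set $X = \partial_\theta + V$, where $V$ is chosen near $p$ as
follows.
\begin{enumerate}
\item If $|w| \leq 2\delta$ and $|u| \leq 2\delta$ at $p$, then by (b) there is a
$V$ with $Vw = 0$ and $Vu = iu$.
\item If $|w| \leq 2\delta$ and $|u| > 2\delta$ at $p$, then by (b) there is a
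$V$ with $Vw = 0$ and $V(\arg u) = 1$. Here $\gamma = \beta(|w|)$ near $p$.
\item If $|w| > 2\delta$ and $|u| \leq 2\delta$ at $p$, then by (a) and
$\partial_\theta u = 0$, there is a $V$ with $V\theta = 0$ and $Vu = iu$. Here
$\gamma = \beta(|u|)$ near $p$.
\end{enumerate}
In each case we have $X\gamma = 0$, $X(\arg u) = 1$, and $X\theta = 1$ wherever
$w \neq 0$. Hence $X\Phi = i\Phi$ near $p$, and $\Phi$ is a phase map.
\end{proof}

We will apply this with $\dim P = 5$. To study $\partial(P \times D^2)$, we use
round handles. A \emph{round $k$--handle} of dimension $d$ is a copy of
$S^1 \times D^k \times D^{d-k-1}$ attached along
$S^1 \times S^{k-1} \times D^{d-k-1}$. The next lemma is Asimov's fundamental
lemma on round handles, in the cases that we need.

\begin{lem}[Asimov \cite{As}]\label{lem:Asimov}
Let $k = 1$ or $2$, and let $W$ be a $(2k+3)$--manifold with connected boundary.
Suppose that $\ell$ handles of index $k$ and $\ell$ handles of index $k+1$ are
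attached to $W$ along pairwise disjoint embeddings into $\partial W$. Then the
result is also obtained from $W$ by attaching $\ell$ round $k$--handles along
pairwise disjoint embeddings into $\partial W$.
\end{lem}

Let us recall the construction, which shows why the round handles can be kept
disjoint. Pair the handles. For each pair, take the small copy of
$S^1 \times S^{k-1}$ that encircles the attaching sphere of the $k$--handle in
the plane of two vectors of its framing. Then take its connected sum with the
attaching sphere of the $(k+1)$--handle along an arc. The round handle is
attached along the resulting framed submanifold, and the arcs for different
pairs can be chosen disjoint.

\begin{lem}\label{lem:round}
Let $k = 1$ or $2$, and let $N$ be a compact connected $(2k+1)$--manifold that has
a handle decomposition with all indices at most $2$. Suppose that $Q$ is obtained
from $N \times D^2$ by attaching round $k$--handles along pairwise disjoint
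embeddings. Then $\partial Q$ has an open book with binding $\partial N$.
\end{lem}

\begin{proof}
The $(2k+2)$--manifold
$$V = \partial(N \times D^2) = (N \times S^1) \cup (\partial N \times D^2)$$
has an open book with binding $\partial N$, which is equal to the projection to
$S^1$ on $N \times S^1$. Let $A$ be the disjoint union of the spheres $S^{k-1}$,
one for each round handle, and let $g : S^1 \times A \to V$ be the embedding
along which the cores are attached.

The composition of $g$ with the projection to $N$ is homotopic to a map
$f : S^1 \times A \to \Int N$. Since $2(k-1) + 1 < \dim N$, we may assume by
general position that $f(z, \cdot)$ is an embedding for every $z \in S^1$. Then
$$g'(z, x) = (f(z, x), z)$$
is an embedding of $S^1 \times A$ into $\Int N \times S^1 \subset V$, and it is
homotopic to $g$ in $N \times D^2$. Now $N \times D^2$ is built on its boundary
from handles of indices at least $2k+1 > k+1$. Therefore $g$ and $g'$ are
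homotopic in $V$. They are embeddings of a closed $k$--manifold into a
$(2k+2)$--manifold, so they are ambient isotopic by general position.

So we may assume $g = g'$. This embedding is transverse to the fibers
$N \times \{z\}$. By the uniqueness of tubular neighborhoods, we may further assume
that each attaching map
$S^1 \times S^{k-1} \times D^{k+2} \to \Int N \times S^1$ commutes with the
projections to $S^1$. The manifold $\partial Q$ is obtained from $V$ by replacing
the image of each of these maps by $S^1 \times D^k \times S^{k+1}$. The open book
extends over the new pieces by the projection to $S^1$, and its binding does not
change.
\end{proof}

\begin{prop}\label{prop:seven}
Let $Q$ be a compact connected oriented $7$--manifold with $\chi(Q) = 0$ that has
a handle decomposition with all indices at most $3$. Then $\partial Q$ has a phase
map.
\end{prop}

\begin{proof}
We may assume that there is only one $0$--handle. Let $h_j$ be the number of
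$j$--handles. As $\chi(Q) = 0$, we have $h_2 + 1 = h_1 + h_3$. We denote this
number by $\ell$.

Let $\Sigma$ be a $2$--disk with $h_1$ holes, and set $N_0 = \Sigma \times S^1$.
The union of the $0$--handle and the $1$--handles of $Q$ is diffeomorphic to
$\Sigma \times D^5$. Since $D^5$ is the union of $S^1 \times D^4$ and a
$2$--handle, $\Sigma \times D^5$ is obtained from $N_0 \times D^4$ by attaching
one $2$--handle and $h_1$ handles of index $3$. After reordering the handles, we
see that $Q$ is obtained from $N_0 \times D^4$ by attaching $\ell$ handles of index
$2$ along disjoint circles, and then $\ell$ handles of index $3$ along disjoint
spheres.

Write $N_0 \times D^4 = (N_0 \times D^2) \times D^2$. The attaching circles of the
$2$--handles can be homotoped, and hence isotoped, into
$\partial(N_0 \times D^2) \times \{0\}$, since the inclusion of this submanifold into
$\partial(N_0 \times D^4)$ is surjective on fundamental groups. As
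$\pi_1(SO(3)) \to \pi_1(SO(5))$ is surjective, we may also assume that their
framings are stabilizations of framings in $\partial(N_0 \times D^2)$. So the union
of $N_0 \times D^4$ and the $2$--handles is $N' \times D^2$, where $N'$ is obtained
from $N_0 \times D^2$ by attaching $\ell$ handles of index $2$.

Let $N_1$ be the oriented $5$--manifold obtained from $N'$ by attaching $\ell$
handles of index $1$ to $\partial(N_0 \times D^2)$, away from the $2$--handles.
By Lemmas~\ref{lem:Asimov} and \ref{lem:round} with $k = 1$, the $4$--manifold
$\partial N_1$ has an open book with binding $\partial N_0$.

On the other hand, $N_1 \times D^2$ is the boundary connected sum of
$N' \times D^2$ and $\ell$ copies of $S^1 \times D^6$. We form these sums along
small disks that miss the attaching regions of the $3$--handles of $Q$, and we
cancel each copy of $S^1 \times D^6$ by a $2$--handle attached to its boundary.
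This shows that $Q$ is obtained from $N_1 \times D^2$ by attaching $\ell$ handles
of index $2$ and $\ell$ handles of index $3$ along pairwise disjoint embeddings
into $\partial(N_1 \times D^2)$. By Lemmas~\ref{lem:Asimov} and \ref{lem:round}
with $k = 2$, the $6$--manifold $\partial Q$ has an open book with binding
$\partial N_1$.

The projection $\partial N_0 = \partial\Sigma \times S^1 \to S^1$ is a phase map.
Applying Lemma~\ref{lem:fill} twice, we get a phase map on $\partial Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm2}}]
The conditions are necessary by Theorem~\ref{thm1}. Suppose that $\chi(M) = 0$ and
that $M$ has an open book, and write $n = 2k$. By Theorem~\ref{thm:Quinn}, we can
choose the open book so that its page $P_M$ has only handles of indices at most
$k$. Let $B$ be the binding, which is then non-empty. The page is built on $B$ from
handles of indices at least $k - 1 \geq 3$. Hence $B$ is connected, and
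$\pi_1(B) \to \pi_1(P_M)$ is an isomorphism. It follows that $B$ represents zero in
the oriented bordism group of the classifying space of $\pi_1(B)$. By
Theorem~\ref{thm:Quinn} again, $B$ has an open book whose page $P$ has only handles
of indices at most $k - 1$. By (\ref{eq:chi}), we have $\chi(B) = \chi(P) = 0$.

Suppose $n = 8$. Then $Q = P \times D^2$ satisfies the assumptions of
Proposition~\ref{prop:seven}, so that $\partial(P \times D^2)$ has a phase map. By
Lemma~\ref{lem:exchange}, so does $M$.

Suppose $n \geq 10$. By induction on the dimension, $B$ has a phase map, and so
does $M$ by Lemma~\ref{lem:fill}.

The last assertion follows from Theorems~\ref{thm:Quinn} and \ref{thm1}.
\end{proof}

For some fundamental groups, the condition can be made explicit.

\begin{cor}\label{cor1}
Let $M$ be a closed connected oriented manifold of even dimension $n \geq 8$ whose
fundamental group is trivial, free, or free abelian. Then $M$ carries a flow of
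Hopf type if and only if its Euler characteristic and its signature vanish.
\end{cor}

\begin{proof}
Let $\pi$ be the fundamental group, so that $B\pi$ is a point, a bouquet of circles,
or a torus. Then every element of $\Omega_n(B\pi)$ is the sum of an element coming
from a point and of elements represented by manifolds of the form $S^1 \times V$.
The latter have open books and signature zero. By Theorem~\ref{thm:Quinn}, $M$
therefore has an open book if and only if its signature vanishes. Now apply
Theorem~\ref{thm2}.
\end{proof}

\section{Existence II}\label{section5}

In dimension six there is no room for the exchange of \S\ref{section4}. For simply
connected manifolds, we can instead control the $4$--dimensional binding directly.

\begin{thm}\label{thm3}
Every closed simply connected $6$--manifold with vanishing Euler characteristic
carries a flow of Hopf type.
\end{thm}

For a complex line bundle $\xi$ over a compact oriented $3$--manifold, we denote by
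$D(\xi)$ the total space of its unit disk bundle, which is a compact $5$--manifold.
We begin with the building blocks of the page. In the following, $\Z/0$ means $\Z$.

\begin{lem}\label{lem:block}
Let $p = 0$ or $p \geq 2$, and let $\varepsilon \in \{0, 1\}$, with
$\varepsilon = 0$ if $p$ is odd. There is a compact simply connected $5$--manifold
$P$ with the following properties.
\begin{enumerate}
\item The reduced homology of $P$ is $\Z/p$, concentrated in degree $2$, and
$w_2(P)$ takes the value $\varepsilon$ on a generator.
\item $\partial P \cong \partial D(\xi)$, where $\xi$ is a complex line bundle over
a compact connected oriented $3$--manifold $Y$. The boundary of $Y$ consists of two
spheres if $p = 0$, and of one sphere otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
If $p = 0$, we take $Y = S^2 \times [0, 1]$ and $P = D(\xi)$, where $\xi$ has Euler
number $\varepsilon$.

Suppose $p \geq 2$. If $\varepsilon = 0$, set $E = S^5$ and $m = p$. If
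$\varepsilon = 1$, set $E = SU(3)/SO(3)$ and $m = p/2$. Recall that the latter is a
closed simply connected $5$--manifold with $H_2 = \Z/2$, $H_3 = 0$ and
$w_2 \neq 0$. Let $Y$ be the lens space $L(m, 1)$ with an open ball removed, so that
$Y \simeq S^1 \cup_m e^2$. If $\varepsilon = 1$ and $m$ is even, let $f : Y \to E$
be the map that collapses $S^1$ and then represents the generator of $\pi_2(E)$.
Otherwise let $f$ be constant. When $\varepsilon = 1$, the homomorphism
\begin{equation}\label{eq:onto}
f^* : H^2(E; \Z/2) \to H^2(Y; \Z/2)
\end{equation}
is surjective, its target being zero if $m$ is odd.

Choose $\xi$ with $w_2(\xi) = f^*w_2(E)$. As $Y$ is parallelizable and has a
$2$--dimensional spine,$TD(\xi)$ is then isomorphic to the pull-back of $TE$. By the submersion theorem
\cite{Ph}, the map $D(\xi) \to Y \to E$ is homotopic to an immersion. By general
position, we may assume that this immersion is injective on a $2$--dimensional spine.
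Restricting it to a regular neighborhood of the spine, we get an embedding
$D(\xi) \subset E$. Set $P = E \setminus \Int D(\xi)$. Then (2) holds, and $P$ is
simply connected since the spine has codimension three.

We have $H_j(E, P) \cong H^{5-j}(Y)$. So the exact sequence of the pair $(E, P)$
shows that $H_j(P) = 0$ for $j \geq 3$, and gives an exact sequence
$$0 \to \Z/m \to H_2(P) \to H_2(E) \to 0.$$
This proves (1) for $\varepsilon = 0$. If $\varepsilon = 1$, then
$H_3(E; \Z/2) \to H_3(E, P; \Z/2)$ is surjective, as it is Poincar\'e dual to
(\ref{eq:onto}). Hence $H_2(P; \Z/2) \cong H_2(E; \Z/2) = \Z/2$. It follows that
$H_2(P)$ is cyclic of order $2m = p$. A generator is mapped to the generator of
$H_2(E)$, on which $w_2$ is non-zero.
\end{proof}

The next lemma is proved by the $h$--cobordism method of Winkelnkemper \cite{Wi}.
Its point is that the page is prescribed.

\begin{lem}\label{lem:page}
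Let $M_0$ be a closed simply connected $6$--manifold with $H_3(M_0)$ finite, and let
$b$ be its second Betti number. Then $M_0$ has an open book whose binding is
diffeomorphic to $\partial D(\xi)$, where $\xi$ is a complex line bundle over a
compact connected oriented $3$--manifold whose boundary consists of $b + 1$ spheres.
\end{lem}

\begin{proof}
Write $H_2(M_0) = \Z/p_1 \oplus \cdots \oplus \Z/p_r$, with $p_j = 0$ or
$p_j \geq 2$, and let $T$ be its torsion subgroup. Represent the generators of the
summands by disjointly embedded $2$--spheres $S_j$. Let $\varepsilon_j$ be the value
of $w_2(M_0)$ on $S_j$, and let $P_j$ be the manifold given by Lemma~\ref{lem:block}
for $(p_j, \varepsilon_j)$. Set $P = P_1 \natural \cdots \natural P_r$, which means
$D^5$ if $r = 0$. Then $\partial P$ has the required form, because the boundary
connected sum of disk bundles is a disk bundle over the boundary connected sum of
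the bases. We will show that $P$ is the page of an open book on $M_0$.

Let us first embed $P \times [0, 1]$ into $M_0$. The $6$--manifold
$P_j \times [0, 1]$ and its boundary are simply connected. By Smale's theorem on
minimal handle decompositions \cite{Sm} (see also \cite[Chapter~VIII]{Ko}), it
consists of one $0$--handle, one $2$--handle, and, if $p_j \neq 0$, one
$3$--handle. The first two handles form a $D^4$--bundle over $S^2$, which is
determined by $\varepsilon_j$. We identify it with a tubular neighborhood $U_j$ of
$S_j$. For $p_j \neq 0$, let $A_j \subset \partial U_j$ be the attaching sphere of
the $3$--handle. It is homologous to $\pm p_j S_j$ in $U_j$.

Set $U = \bigcup U_j$ and $W = M_0 \setminus \Int U$. By general position, $W$ is
simply connected and $\pi_2(W) \cong \pi_2(M_0)$. So each $A_j$ bounds a properly
immersed $3$--disk $\Delta_j$ in $W$. By the exact sequence
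$$0 \to H_3(M_0) \to H_3(W, \partial W) \to H_2(U) \to H_2(M_0)$$
and the finiteness of $H_3(M_0)$, any such disks form a basis of
$H_3(W, \partial W)$ modulo torsion. By Poincar\'e duality, there is a class in
$H_3(W)$ having arbitrarily prescribed intersection numbers with them. This class is
spherical by the Hurewicz theorem. Hence, by adding spheres to the disks one after
another, we can arrange that $\Delta_j \cdot \Delta_{j'} = 0$ for all $j \neq j'$.
We introduce an extra local double point on a disk if necessary, so that its
self-intersection points can be paired. The Whitney trick then makes the disks
embedded and disjoint. As $\pi_2(SO(3)) = 0$, there is no choice of framing in
attaching a $3$--handle. So the union of $U_j$ and a tubular neighborhood of
$\Delta_j$ is diffeomorphic to $P_j \times [0, 1]$. Joining the $r$ pieces along
arcs, we get a submanifold $N \cong P \times [0, 1]$ of $M_0$ such that
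$H_2(N) \to H_2(M_0)$ is an isomorphism.

Let $N' = M_0 \setminus \Int N$. It is simply connected, since $N$ has a spine of
codimension three. The groups $H_j(M_0, N)$ vanish except that
$$H_3(M_0, N) \cong H_3(M_0) \cong T, \quad H_4(M_0, N) \cong \Z^b, \quad
H_6(M_0, N) \cong \Z.$$
As $H_j(N') \cong H^{6-j}(M_0, N)$, the reduced homology of $N'$ is
$\Z^b \oplus T$, concentrated in degree $2$. For $e = 0, 1$, the composition
$$H_2(P \times \{e\}) \to H_2(N') \to H_2(M_0)$$
is an isomorphism. So the first arrow is a split injection between isomorphic
finitely generated abelian groups, and hence it is an isomorphism. Thus $N'$ is a
simply connected $6$--dimensional $h$--cobordism between $P \times \{0\}$ and
$P \times \{1\}$, which is a product along $\partial P \times [0, 1]$. By the relative
$h$--cobordism theorem \cite{Sm}, this product structure extends over $N'$. The
product structures of $N$ and $N'$ together give an open book on $M_0$ with page $P$.
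\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm3}}]
Let $M$ be a closed simply connected $6$--manifold with $\chi(M) = 0$, and let $b$ be
its second Betti number. By Wall's splitting theorem \cite[Theorem~1]{Wa}, $M$ is the
connected sum of a manifold $M_0$ with finite $H_3$ and some number $q$ of copies of
$S^3 \times S^3$. Since $\chi(M) = 2 + 2b - 2q$, we have $q = b + 1$.

The standard open book on the first factor gives an open book on $S^3 \times S^3$ with
binding $S^1 \times S^3$. Together with Lemma~\ref{lem:page}, this shows that $M$ has
an open book whose binding $B$ is the connected sum of $\partial D(\xi_0)$ and $b + 1$
copies of $S^1 \times S^3$. Here $\xi_0$ is a complex line bundle over a compact
connected oriented $3$--manifold $Y_0$ with $b + 1$ boundary spheres.

Attach $b + 1$ orientable $1$--handles to $Y_0$ so that the boundary of the resulting
manifold $Y$ is connected. Then $\partial Y$ is a torus. Extend $\xi_0$ to a bundle
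$\xi$ over $Y$. As $D(\xi)$ is obtained from $D(\xi_0)$ by attaching $b + 1$ orientable
$1$--handles, we have $B \cong \partial D(\xi)$.

The bundle $\xi$ is trivial over $\partial Y$, because $\partial Y$ is connected and
null-homologous in $Y$. So $B$ is the union of $\partial Y \times D^2$ and the unit
circle bundle of $\xi$. Choose sections $\sigma_1, \ldots, \sigma_r$ of the dual bundle
without a common zero, such that $(\sigma_1, \ldots, \sigma_r) = (1, 0, \ldots, 0)$ in a
trivialization near $\partial Y$. Then $v \mapsto (\sigma_1(v), \ldots, \sigma_r(v))$ is
a phase map on the circle bundle, and we extend it by $(w/|w|, 0, \ldots, 0)$ over
$\partial Y \times (D^2 \setminus \{0\})$. The torus $\partial Y$ has a phase map. By
Lemma~\ref{lem:fill}, so does $B$, and by the same lemma, so does $M$.
\end{proof}

\begin{cor}\label{cor2}
Let $M$ be a closed simply connected manifold. If $\dim M$ is divisible by four, assume
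that the signature of $M$ vanishes. Then $M$ carries a geodesible flow if and only if
$\chi(M) = 0$.
\end{cor}

\begin{proof}
The condition is clearly necessary. In odd dimensions, the existence is known
\cite{Gl2, HW, Ca}. In dimensions two and four, $\chi(M)$ is positive. In the other
dimensions, we apply Theorem~\ref{thm3} or Corollary~\ref{cor1}, and then
Theorem~\ref{thm1}.
\end{proof}

The manifolds in Corollary~\ref{cor2} need not carry any of the classical geodesible
flows, as the following example shows.

\begin{ex}
Let $M$ be the connected sum of $\C P^4$, of $\C P^2 \times \C P^2$ with the orientation
reversed, and of six copies of $S^3 \times S^5$. Its Euler characteristic and its
signature vanish, and so it carries a geodesible flow. It has no Reeb flow, since its
dimension is even, and no flow with a global cross section, since it is simply connected.
Finally, its Pontrjagin number $p_1^2$ is equal to $25 - 18 = 7$. By Bott's theorem
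\cite{Bo}, no Riemannian metric on $M$ has a non-singular Killing vector field.
\end{ex}

\begin{ex}\label{ex:open}
Let $M$ be the connected sum of two copies of $\C P^4$ and four copies of
$S^3 \times S^5$. Then $\chi(M) = 0$, while the signature is equal to $2$. So $M$ carries
non-singular flows, but none of Hopf type.
\end{ex}

For other fundamental groups, higher signatures can also obstruct the existence of an open
book, and hence of a flow of Hopf type (see Manin, Tshishiku and Weinberger \cite{MTW}).
By Theorem~\ref{thm2}, what remains of Problem~\ref{prob1} for oriented manifolds of even
dimension at least eight is the case of non-zero asymmetric signature. A positive answer to
the following problem would dispose of this case.

\begin{problem}\label{prob3}
Does every closed manifold with a geodesible flow have an open book? In particular, is it
true that the manifold of Example~\ref{ex:open} carries no geodesible flow?
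\end{problem}

\end{document}
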